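\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,cite}
\numberwithin{equation}{section}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\result}[1]{\medskip\noindent{\bf Result #1.}}

\begin{document}

\begin{center}
{\Large\bf Sharp Efficiency Bounds for Dilatonic Black Hole Heat Engines}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 0.8cm
\centerline{\bf Abstract}
\noindent
We determine how efficient a heat engine can be when its working substance is a charged
dilaton black hole, with a Born-Infeld field or any other electrodynamics of convex energy
density. For an arbitrary cycle, the optimum is given exactly by a convex envelope. For
rectangular cycles we obtain a closed-form bound strictly below the Carnot efficiency, and
find precisely when it is attained. For the elliptical benchmark cycle, we show that the bound
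$2\pi/(\pi+4)$, regarded as universal, is exceeded already by Reissner-Nordstr\"om-AdS black
holes. The least upper bound is $4\pi/(3\pi+4)$, and Kerr-Newman-AdS black holes obey it
too. The efficiency is the same in the Einstein and Brans-Dicke frames. A difference reported
earlier is traced to pressures that do not satisfy the first law.

\section{Introduction}

When the cosmological constant is allowed to vary, it acts as a pressure $p=-\Lambda/8\pi$
and the mass of a black hole becomes its enthalpy \cite{KRT}. At fixed charges,
\begin{equation}\label{firstlaw}
dM=T\,dS+V\,dp ,
\end{equation}
in units $G=c=\hbar=k_{\rm B}=1$. Charged AdS black holes then behave as fluids with a
critical point \cite{KM}, and Johnson proposed running them around closed cycles as heat
engines \cite{J1}. An engine absorbs heat $Q_H$, rejects heat $Q_C$ and delivers work
$W=Q_H-Q_C$. Its efficiency $\eta=W/Q_H$ is at most $\eta_C=1-T_C/T_H$, where $T_H$ and
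$T_C$ are the highest and lowest temperatures on the cycle. The usual cycle for static black
holes is a rectangle in the $p-V$ plane, with an upper isobar $1\to2$ and a lower isobar
$3\to4$. For this cycle \cite{J2}
\begin{equation}\label{corners}
\eta=1-\frac{M_3-M_4}{M_2-M_1}.
\end{equation}

Following the study of Born-Infeld engines in \cite{J3}, Bhamidipati and Yerra \cite{BY}
applied (\ref{corners}) to dilatonic Born-Infeld black holes \cite{DSD} and their Brans-Dicke
counterparts \cite{Hendi}. For sample parameters they found that $\eta$ depends weakly on the
Born-Infeld coupling $\beta$ and falls with the dilaton coupling $\alpha$ until
$\alpha\approx0.9$. It then rises, and the range of $\alpha$ had to be cut off to keep
$\eta\le\eta_C$. They also found a larger efficiency in the Einstein frame than in the
Jordan frame.

Later work has looked for limits on $\eta$ that go beyond particular examples. Rosso
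\cite{Rosso} gave a formula for any cycle of a static black hole, and a bound that involves
the zero temperature curve of the substance. Johnson \cite{J4} showed that a rectangle near
the critical point approaches $\eta_C$ at finite work when the charge is large. This
behavior was found to be generic \cite{DJHM}, but it was not known whether such engines are
optimal. In the recent analysis of admissible rectangles in \cite{EH}, the upper bound
obtained is still $\eta_C$. For the elliptical benchmark cycle of Chakraborty and Johnson
\cite{CJ}, Hennigar, McCarthy, Ballon and Mann \cite{HMBM} derived $\eta\le2\pi/(\pi+4)$ from
a small cycle expansion. They put it forward for all black holes with $C_V=0$, and it is
described as universal in the review \cite{Mann}. Benchmarks with $C_V\neq0$ were studied
in \cite{HMBM,CJ2,Conical}.

In this paper, we solve the optimization problem for the model of \cite{BY}, enlarged to
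allow any convex electrodynamics, in every spatial dimension $n\ge3$ and for all
$0\le\alpha<1$. Result 1 gives the best efficiency of an arbitrary cycle. Result 2 is a sharp
bound below $\eta_C$ for rectangles. It implies a trade-off between work and efficiency, which
the engine of \cite{J4} saturates asymptotically. Results 3 and 4 show that $2\pi/(\pi+4)$ is
not a bound, and replace it by the optimal constant. We also find that the first law reverses
the high temperature trend in $\alpha$ reported in \cite{BY} and removes the dependence on
the frame.

\section{Optimal Engines in the Dilatonic and Brans-Dicke Theories}

We begin with the equation of state in the Einstein frame and use it to bound the efficiency.
The Brans-Dicke theory is treated afterwards.

\subsection{Dilatonic Born-Infeld Model}

We describe the electrodynamics by its energy density $\cH(D)$, as a function of the electric
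displacement $D$. The action and its solutions are given in Appendix A. For Born-Infeld theory,
\begin{equation}\label{BI}
\cH(D)=\frac{\beta^2}{4\pi}\Big(\sqrt{1+D^2/\beta^2}-1\Big).
\end{equation}
We call a theory {\it admissible} if $\cH$ is smooth and even, $\cH''>0$, and
$\cH=D^2/8\pi+O(D^4)$ at weak fields. Convexity ensures that a Lagrangian exists. The
Born-Infeld and Maxwell theories are admissible.

Consider a spherical black hole of entropy $S$ and fixed charge $Q\ge0$. On its horizon
$D=\pi Q\xi$, where $\xi=1/S$. We write
\[
h(\xi)=\cH(\pi Q\xi).
\]
This function is convex and nondecreasing, with $h(0)=0$. Appendix A shows that
(\ref{firstlaw}) holds with $p=-\Lambda/8\pi$ and
\begin{equation}\label{eos}
T=u\,(p-h)+\frac{K}{u},\qquad u=\frac{dV}{dS}=u_0S^{\theta},\qquad V=\frac{uS}{1+\theta}.
\end{equation}
Here $u_0>0$ is a constant and
\begin{equation}\label{theta}
\theta=\frac{1-\alpha^2}{n-1}\in\Big(0,\frac12\Big],\qquad
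K=\frac{(n-2)(1+\alpha^2)^2}{\pi(n-1)(1-\alpha^2)} .
\end{equation}
Both $u^2h=u_0^2\,\xi^{1-2\theta}(h/\xi)$ and $h/\xi$ are nondecreasing in $\xi$. Hence
\begin{equation}\label{mono}
uT=u^2p+K-u^2h\quad\text{increases with $S$ at fixed $p>0$.}
\end{equation}

There is essentially no freedom in the choice of pressure. Suppose that also
$dM=T\,dS+\tilde V d\tilde p$, with $\tilde V\ne0$. Then $\tilde V d\tilde p=V dp$, so
$\tilde p$ is a function of $\Lambda$ alone. If $\tilde V$ is to depend only on $S$, this
function must be affine, and rectangles are mapped to rectangles. The choice
$p=-\Lambda/8\pi$ for dilaton black holes appears already in \cite{Zhao}. The pressure taken
in \cite{BY} from \cite{DSD} is instead
\[
\tilde p=\frac{n+\alpha^2}{n-\alpha^2}\Big(\frac{b}{r_+}\Big)^{2\gamma}p,\qquad
\gamma=\frac{\alpha^2}{1+\alpha^2},
\]
where $r_+$ is the horizon radius and $b$ a constant. For $\alpha\neq0$ it depends on $r_+$.
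Thus $\Lambda$ varies along lines of constant $\tilde p$, and the mass differences in
(\ref{corners}) are not heats.

This affects the conclusions. Fix $V_2$, $V_4$ and $T_4/T_2$ as in \cite{BY}, and take the
temperatures large, so that $T\to up$. Then
\begin{equation}\label{highT}
\eta\to1-\frac{p_4}{p_1}\to1-\frac{T_4}{T_2}\Big(\frac{V_2}{V_4}\Big)^{\frac{1-\alpha^2}{n-\alpha^2}},
\end{equation}
which increases with $\alpha$. With $\tilde p$ and its volume, the exponent is
$(1+\alpha^2)/(n+\alpha^2)$, which gives the decrease seen in \cite{BY}.

\subsubsection*{Arbitrary cycles}

Let the cycle run clockwise around the region $S_1\le S\le S_2$, $p_-(S)\le p\le p_+(S)$,
where $p_\pm$ are positive and continuous. Put $\Delta S=S_2-S_1$ and $\xi_i=1/S_i$. Since
isochores are adiabats, we have, as in \cite{Rosso},
\begin{equation}\label{WQ}
W=\int(p_+-p_-)\,dV,\qquad Q_C=\int_{S_1}^{S_2}T(S,p_-)\,dS,\qquad \eta=\frac{W}{W+Q_C}.
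\end{equation}
We require the substance to stay at or above a given temperature $T_0\ge0$. The choice
$T_0=0$ asks only that the cycle be physical. Define
\begin{equation}\label{g}
g(\xi)=p_-+\frac{K}{u^2}-\frac{T_0}{u},\qquad \xi_2\le\xi\le\xi_1 .
\end{equation}
We assume $g>0$, which says that the neutral black hole is hotter than $T_0$ on the cycle.
If $g<0$ somewhere, no charge and no admissible theory meets the requirement.

\result{1} {\it Let $h_*$ be the largest convex function on $[0,\xi_1]$ that vanishes at $0$
and satisfies $h_*\le g$ on $[\xi_2,\xi_1]$. Over all admissible theories and all charges
for which $T\ge T_0$ on the cycle,}
\begin{equation}\label{opt}
\sup\eta=\frac{W}{W+T_0\Delta S+\int(g-h_*)\,dV}.
\end{equation}

Geometrically, $h_*$ is the lower boundary of the convex hull of the origin and the graph
of $g$. It exists because a pointwise supremum of convex functions is convex. It is
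nonnegative because the zero function competes, and so it is nondecreasing.

To prove (\ref{opt}), note that $T$ increases with $p$ and that $T(S,p_-)=T_0+u(g-h)$. The
requirement $T\ge T_0$ is therefore $h\le g$, and this implies $h\le h_*$. Since $W$ does not
depend on $h$, (\ref{WQ}) shows that $\eta$ is at most the right side of (\ref{opt}).

For the converse, extend $h_*$ by zero to $\xi<0$. Take a smooth $\varphi\ge0$ of unit
integral, supported in $[1,2]$, and for small $\epsilon>0$ set
\[
h_\epsilon(\xi)=(1-\epsilon)\int\varphi(s)\,h_*(\xi-\epsilon s)\,ds+\delta\xi^2,\qquad
0<\delta<\frac{\epsilon\min g}{\xi_1^2}.
\]
This function is smooth on $[0,\xi_1]$, has $h_\epsilon''>0$, and equals $\delta\xi^2$ for
$\xi\le\epsilon$. Since $h_*$ is nondecreasing,
$h_\epsilon\le(1-\epsilon)g+\delta\xi_1^2<g$ on $[\xi_2,\xi_1]$. Continue it smoothly beyond
$\xi_1$ with positive second derivative, and fix $Q$ by $\pi Q^2=8\delta$. Then
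$\cH(D)=h_\epsilon(|D|/\pi Q)$ is admissible, and $T>T_0$ on the cycle. As $\epsilon\to0$,
$h_\epsilon\to h_*$ pointwise and boundedly on $(0,\xi_1)$. The efficiency therefore tends
to (\ref{opt}).

\subsubsection*{Rectangular cycles}

We now take $p_+=p_1$ and $p_-=p_4$, with $T_C>0$. Put $x=S_1/S_2$, so that
$V_4/V_2=x^{1+\theta}$, and define
\begin{equation}\label{kappa}
\kappa=\frac{1-x^{1+\theta}}{(1+\theta)(1-x)}<1,\qquad
x_\theta=\Big(\frac{1-2\theta}{1-\theta}\Big)^{1/\theta}.
\end{equation}

\result{2} {\it For every charge and every admissible theory,
\begin{equation}\label{rect}
\frac{\eta}{1-\eta}\le\kappa\,\frac{\eta_C}{1-\eta_C},\qquad\text{that is,}\qquad
\eta\le\frac{\kappa\,\eta_C}{1-(1-\kappa)\eta_C}<\eta_C .
\end{equation}
Given $n$, $\alpha$, $\eta_C$ and $x$, some admissible engine attains this bound if and only
if $x>x_\theta$.}

\medskip
The threshold is mild. It vanishes for $n=3$, $\alpha=0$ and equals $1/8$ for $n=4$,
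$\alpha=0$. It is always below $1/e$, because $\ln x_\theta=-\sum_{m\ge1}(2^m-1)\theta^{m-1}/m$.

To derive the bound, write $u_2=u(S_2)$ and compare corners 2 and 3. By (\ref{eos}),
\[
T_H-T_C\ge T_2-T_3=(p_1-p_4)\,u_2 .
\]
Also $V_2-V_4=\kappa u_2\Delta S$. It follows that
\begin{equation}\label{two}
W\le\kappa\,(T_H-T_C)\,\Delta S,\qquad Q_C\ge T_C\,\Delta S .
\end{equation}
The ratio of these inequalities is (\ref{rect}). No assumption on the specific heat or on the
sign of the pressure was used. Equality requires the lower isobar to be an isotherm. This is
also sufficient, since then $T_3=T_C$ and $T_2=T_H$.

The lower isobar is an isotherm exactly when $h=g$ on $[\xi_2,\xi_1]$, with $T_0=T_C$. In terms
of $X=K/(T_Cu)\propto\xi^\theta$ and $P=T_C^2/K$,
\begin{equation}\label{gX}
g=p_4+P(X^2-X),\qquad \xi g'=P\theta X(2X-1),\qquad
\xi^2g''=P\theta X\big[1-\theta-2(1-2\theta)X\big].
\end{equation}
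Since $g$ is not identically zero, we need $Q>0$. Then $h'>0$ and $h''>0$, so throughout the
interval
\begin{equation}\label{window}
\frac12<X<\frac{1-\theta}{2(1-2\theta)},
\end{equation}
the upper limit being infinite for $\theta=1/2$. As $X$ changes by the factor $x^{-\theta}$
across the interval, this forces $x>x_\theta$.

Conversely, let $x>x_\theta$. Choose $T_C$ so that $X_2=X(S_2)$ is slightly above $1/2$.
Then (\ref{window}) holds on the interval and $X_2<1$. Choose $p_4$ slightly above
$P(X_2-X_2^2)>0$, so that $0<g(\xi_2)<\xi_2g'(\xi_2)$. We must continue $g$ down to
$[0,\xi_2]$ with $h(0)=h'(0)=0$. For this we need a smooth positive function $h''$, constant
near $0$ and matching $g''$ near $\xi_2$, with integral $g'(\xi_2)$ and center of mass
$\xi_2-g(\xi_2)/g'(\xi_2)$. Such a function exists because this center lies strictly between
$0$ and $\xi_2$. The continuation beyond $\xi_1$ and the choice of $Q$ are as in Result 1.
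Finally, $p_1=p_4+(T_H-T_C)/u_2$ produces any desired $\eta_C$. This proves Result 2.

At a fixed volume ratio $\nu=V_4/V_2$, we can write
\[
\kappa=(1-\nu)\Big/\int_\nu^1s^{c-1}ds,\qquad c=\frac{n-1}{n-\alpha^2}.
\]
Thus the bound increases strictly with $\alpha$, and tends to $\eta_C$ at the string value
$\alpha\to1$. No cutoff on $\alpha$ is needed to respect the Carnot limit. For the data used
in \cite{BY}, namely $n=4$, $\eta_C=1/2$ and $\nu=155/330$, we get at $\alpha=0$ the values
$\kappa\approx0.919$ and $x\approx0.567$. The best efficiency is then approximately $0.479$,
whereas (\ref{highT}) gives $0.396$.

Born-Infeld engines themselves come close to (\ref{rect}). Consider first the Maxwell limit,
$h=\pi Q^2/8S^2$. Given any $S_c$, we can choose $T_c$, $p_4$ and $Q$ so that the three terms
in (\ref{eos}) take the form $T(S,p_4)=T_c\,t(z)$, where $z=S/S_c$ and
\[
t(z)=\frac{(2-\theta)(1-\theta)z^\theta+(2-\theta)z^{-\theta}-\theta^2z^{\theta-2}}{4(1-\theta)} .
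\]
This is the critical isobar. We have $t(1)=1$ and
\[
zt'=\frac{\theta(2-\theta)}{4(1-\theta)}\,z^\theta\big(1-\theta+\theta z^{-2}-z^{-2\theta}\big)\ge0
\]
by the weighted inequality of arithmetic and geometric means. Near $z=1$,
$t=1+\frac16\theta^2(2-\theta)(z-1)^3+\dots$. Place corner 4 at $S_c$ and write
$t_x=t(1/x)$. Then $T_C=T_c$, $W=\kappa(T_H-t_xT_C)\Delta S$ and $Q_C\le t_xT_C\Delta S$. Hence
\begin{equation}\label{crit}
\frac{\eta}{1-\eta}\ge\kappa\Big(\frac{T_H}{t_xT_C}-1\Big)
=\kappa\,\frac{\eta_C}{1-\eta_C}-O\big((1-x)^3\big).
\end{equation}
These engines miss (\ref{rect}) only at third order in $1-x$, while they miss $\eta_C$ at
first order. On this cycle $D^2=O\big(u(S_c)^{-2}\big)$, and (\ref{BI}) differs from the
Maxwell density by a factor $1+O(D^2/\beta^2)$. Any fixed finite $\beta$ therefore gives the
same efficiency in the limit $S_c\to\infty$, which is a limit of large charge.

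Result 2 also limits the work that can be done near the Carnot efficiency. The number
$\kappa$ is the mean of $z^\theta$ over $[x,1]$, and $z^\theta\le1-\theta(1-z)$. Together with
(\ref{rect}), this gives
\[
\frac{\theta(1-x)}{2}\le1-\kappa\le\frac{\eta_C-\eta}{\eta_C(1-\eta)} .
\]
From (\ref{two}) we have $W\le\eta_CT_HS_2(1-x)$, and so
\begin{equation}\label{trade}
W\le\frac{2(n-1)}{1-\alpha^2}\;T_HS_2\;\frac{\eta_C-\eta}{1-\eta}.
\end{equation}
By (\ref{crit}), the ratio of the two sides tends to one for critical engines as $x\to1$. The
coefficient is thus optimal.

As a check, the engine of \cite{J4} has $n=3$, $\alpha=0$, $S_2=6\pi Q^2$,
$T_H=19\sqrt6/(288\pi Q)$ and $W=\ell/(4\sqrt6)$, for a fixed length $\ell$. At large $Q$, it
has $\eta\to3/19$ and $\eta_C-\eta\simeq8\ell/(361Q)$. The right side of (\ref{trade}) then
tends to $\ell/(4\sqrt6)$. No rectangular engine with the same $W$, $T_H$, $S_2$ and $\eta_C$
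has a smaller deficit $\eta_C-\eta$ at leading order.

\subsubsection*{Elliptical cycles}

The benchmark cycle of \cite{CJ,HMBM} is
\[
p_\pm=p_0\pm a\sqrt{1-w^2},\qquad w=\frac{V-V_0}{R},\qquad p_0>a>0,\quad V_0>R>0 .
\]
It is a circle in suitable units. Let $p_e=h-K/u^2$ be the pressure at which $T$ vanishes, so
that $T=u(p-p_e)$. Let $\bar p_e$ be its mean over $|V-V_0|\le R$. Then $W=\pi aR$, and
(\ref{WQ}) gives the formula of \cite{HMBM} in the form
\begin{equation}\label{ell}
\eta=\frac{2\pi}{\pi+4d},\qquad d=\frac{p_0-\bar p_e}{a}.
\end{equation}
The proposed bound $\eta\le2\pi/(\pi+4)\approx0.880$ is the statement $d\ge1$.

\result{3} {\it Fix $n$, $\alpha$, $\beta$ and $Q$ in the dilatonic Born-Infeld model. There
is an ellipse with $T>0$ and $\eta>2\pi/(\pi+4)$ if and only if $p_e>0$ somewhere. This holds
for every $Q>0$, except that for $n=3$, $\alpha=0$ the condition is $2\beta Q>1$.}

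\medskip
If $p_e\le0$ everywhere, then $d\ge p_0/a>1$. Suppose instead that $p_e(V_0)>0$. Let
$\cD=\xi\,d/d\xi$ and $\sigma=D^2/\beta^2$. From (\ref{BI}),
\[
\cD h=\frac{\beta^2}{4\pi}\frac{\sigma}{\sqrt{1+\sigma}}\ge h,\qquad
\cD^2h=\frac{2+\sigma}{1+\sigma}\,\cD h\ge h,
\]
and the same inequalities hold in the Maxwell limit. Since $\cD u^{-2}=2\theta u^{-2}$ and
$2\theta\le1$, both $\cD p_e$ and $\cD^2p_e$ are at least $p_e$. Therefore, at $V_0$,
\[
(1+\theta)^2V^2\frac{d^2p_e}{dV^2}=\cD^2p_e+(1+\theta)\cD p_e>0 .
\]
For any small enough $R$, it follows that $\mu=\bar p_e-p_e(V_0)>0$. Let $m$ be the maximum
of $R\,|dp_e/dV|$ on the interval. Then
\[
p_e+a\sqrt{1-w^2}\le p_e(V_0)+\sqrt{a^2+m^2}\le p_e(V_0)+a+\frac{m^2}{2a}.
\]
Choose $a>m^2/\mu$ and $p_0=p_e(V_0)+a+\mu/2$. Then $p_->p_e$, so $T>0$ on the cycle, and
$d=1-\mu/2a<1$.

Finally, $h/\xi$ increases to $\beta Q/4$ as $\xi\to\infty$, while $K/u^2\propto\xi^{2\theta}$.
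For $\theta<1/2$ the first term of $p_e$ wins at large $\xi$. For $\theta=1/2$ we have
$K/u^2=\xi/8$, which gives the condition $2\beta Q>1$. This proves Result 3.

The violation occurs for arbitrarily narrow ellipses. It comes from the term $\mu=O(R^2)$,
which is dropped in the expansion of \cite{HMBM}.

For wide ellipses the excess is appreciable. Take the four dimensional
Reissner-Nordstr\"om-AdS black hole, for which $p_e=Q^2/8\pi r_+^4-1/8\pi r_+^2$. Let $r_+$
range from $r_1$ to $2r_1$, and choose
\[
Q=10\,r_1,\qquad a=\frac{Q^2}{8\pi r_1^4},\qquad p_0=1.17\,a .
\]
With $v=(r_+/r_1)^3\in[1,8]$, we have $w=(2v-9)/7$ and $p_e/a=v^{-4/3}-v^{-2/3}/100$. Hence
$\bar p_e/a=3/14-3/700=0.21$, and
\begin{equation}\label{example}
\eta=\frac{2\pi}{\pi+3.84}\approx0.900 .
\end{equation}
To see that $T>0$, note that the convex function $v^{-4/3}$ lies below the broken line through
$(1,1)$, $(1.5,0.583)$, $(2.5,0.295)$, $(4,0.16)$ and $(8,0.16)$. Its four pieces are
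$A-Bw$, with
\[
(A,B)=(-1.919,\,2.919),\quad(-0.281,\,1.008),\quad(0.115,\,0.315),\quad(0.16,\,0).
\]
On each piece, $A-Bw+\sqrt{1-w^2}\le A+\sqrt{1+B^2}<1.17$. So $p_->p_e$, as required. The
cycle lies far above the critical pressure $1/(96\pi Q^2)$, so it has $C_p>0$ and crosses no
phase transition.

We now give the correct bound. Its proof does not need $C_V=0$.

\result{4} {\it For admissible dilaton black holes, and for four dimensional Kerr-Newman-AdS
black holes at fixed charge and angular momentum, every ellipse with $T\ge0$ has
\begin{equation}\label{univ}
\eta\le\frac{4\pi}{3\pi+4}\approx0.936 .
\end{equation}
For each $n$ and $\alpha$, this is the supremum over admissible dilaton engines.}

\medskip
Consider the arc of the cycle from its rightmost point $(V_0+R,p_0)$ to its lowest point
$(V_0,p_0-a)$. Compare it with the path between the same points that first descends the
isochore $V=V_0+R$ and then moves left along the isobar $p=p_0-a$. Along this path, $T\ge0$
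and $S$ does not increase. For the dilaton black holes this follows from (\ref{mono}), since
each point of the path lies to the right of a point of the cycle at the same pressure. For
Kerr-Newman-AdS it is shown in Appendix B. The heat released along the path is therefore
nonnegative.

The change in internal energy $M-pV$ is the same along the arc and along the path. By the
first law, the net heat released along the arc exceeds that along the path by the area between
them, which is $(1-\pi/4)aR$. Hence $Q_C\ge(1-\pi/4)aR$. With $W=\pi aR$, this is (\ref{univ}).

For sharpness, fix $R\le V_0/2$ and $p_0-a>0$, and apply Result 1 with $T_0=0$. Define a
function of $\xi$ by
\[
h_0=a\big(1-\sqrt{1-w^2}\big)\quad\text{for }-1\le w\le0,\qquad h_0=0\quad\text{for }w\ge0 .
\]
It lies below $g$ and has a continuous derivative at $w=0$. For $-1<w<0$, using
$V\propto\xi^{-(1+\theta)}$,
\[
\frac{d^2h_0}{d\xi^2}=\frac{d^2h_0}{dV^2}\Big(\frac{dV}{d\xi}\Big)^2
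\Big[1-\frac{2+\theta}{1+\theta}\,\frac{R}{V}\,|w|(1-w^2)\Big]>0,
\]
because $V\ge R$ and $|w|(1-w^2)<1/2$. Thus $h_0$ is convex in $\xi$, and $h_*\ge h_0$. It
follows that
\[
\int(g-h_*)\,dV\le\Big(1-\frac\pi4\Big)aR+2R(p_0-a)+\int\frac{K}{u^2}\,dV .
\]
The last two terms stay fixed as $a\to\infty$, so (\ref{opt}) tends to $4\pi/(3\pi+4)$.

\subsection{Brans-Dicke-Born-Infeld Model}

For $n>3$, the Jordan frame metric is obtained by multiplying the Einstein frame metric by
$\Omega=\Psi^{-2/(n-1)}$, where $\Psi=e^{4\alpha\Phi/(n-3)}$ is the Brans-Dicke scalar
\cite{Hendi}. We take the Brans-Dicke theory to be the image of (\ref{action}) under this map.
In the limit $\beta\to\infty$, where \cite{BY} compares the frames, it gives the same solutions
as are used there.

The factor $\Omega$ is smooth and positive at the horizon. The Jordan frame temperature is
\[
\frac{1}{4\pi}\sqrt{(\Omega f)'\,(f/\Omega)'}\,\Big|_{r_+}=\frac{f'(r_+)}{4\pi},
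\]
with $f$ the metric function of Appendix A. The horizon area is multiplied by $\Psi^{-1}$, so
the Wald entropy, which is $\Psi/4$ times the area, is unchanged. The mass is also the same
\cite{Hendi}. These are instances of known invariances \cite{JK,KMa,Bhatt}.

It follows that $T\,dS$ is the same one-form on the space of solutions in both frames. Every
closed path then has the same $Q_H$, $Q_C$, $W$ and $\eta$ in both. Moreover, the uniqueness
argument below (\ref{mono}) selects the same pressure, and hence the same rectangles and
ellipses. Results 1--4 thus hold in the Jordan frame without change.

The pressures used for the comparison in \cite{BY} are $(b/r_+)^{2\gamma}p$ in the Einstein
frame and $(b/r_+)^{2\gamma(n-1)/(n-3)}p$ in the Jordan frame. For $\alpha\ne0$, neither
satisfies (\ref{firstlaw}). Their rectangles are two different paths in the space of
solutions, and the difference found there is not an effect of the frame.

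\section{Remarks}

The limits found here have simple origins. On a rectangle, the temperature gap between the
isobars is $(p_1-p_4)\,dV/dS$, whatever the gauge field. This gap grows as $S^\theta$, so the
two isobars cannot both be isotherms. The dilaton lowers $\theta$, and the obstruction
disappears as $\alpha\to1$. The inequalities (\ref{rect}) and (\ref{trade}) use only this
gap, and so apply to any static black hole with $V\propto S^{1+\theta}$, $0<\theta\le1/2$.
On an ellipse, a convex extremal curve can follow the lower left arc and suppress the heat
rejected there. It cannot do the same on the lower right arc, which accounts for
$4\pi/(3\pi+4)$.

The sharpness statements in Results 1, 2 and 4 refer to the whole admissible class, with the
Lagrangian adapted to the cycle. We have not imposed causality conditions beyond convexity.
Imposing them would preserve the upper bounds, but might lower the suprema. Within the
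Born-Infeld family alone, we have shown that (\ref{rect}) is sharp up to the cubic term in
(\ref{crit}), and that the best benchmark efficiency is at least (\ref{example}) and at most
(\ref{univ}). Its exact value remains open. So does a closed form for the best rectangle when
$x\le x_\theta$. It would also be interesting to extend (\ref{univ}) to rotating black holes
in higher dimensions.

\appendix
\section{Appendix: The Black Hole Solutions}

The action is
\begin{equation}\label{action}
I=\frac1{16\pi}\int d^{n+1}x\sqrt{-g}\,\Big[\mathcal R-\frac{4}{n-1}(\nabla\Phi)^2
-2\Lambda_0e^{\frac{4\Phi}{(n-1)\alpha}}+e^{\frac{4\alpha\Phi}{n-1}}\big(L(E)-2\Lambda\big)\Big],
\end{equation}
where $E^2=-\frac12e^{-8\alpha\Phi/(n-1)}F_{\mu\nu}F^{\mu\nu}$. For $\alpha=0$ we set
$\Phi=\Lambda_0=0$. The displacement and the energy density are
\[
D=\tfrac14L'(E),\qquad 16\pi\cH=4ED-L .
\]
An admissible $\cH$ determines $L$ by inverting this Legendre transformation. The choice
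$L=4\beta^2\big(1-\sqrt{1-E^2/\beta^2}\big)$ gives (\ref{BI}) and the action of \cite{BY}.

We use the ansatz that solves the Maxwell, Born-Infeld and exponential theories
\cite{CHM,SR,SH}, and check that it works for any $\cH$. It is
\[
ds^2=-f\,dt^2+\frac{dr^2}{f}+\rho^2d\Omega_{n-1}^2,\qquad \rho=b^\gamma r^{1-\gamma},\qquad
\Phi=-\frac{(n-1)\alpha}{2}\ln\frac{\rho}{b}.
\]
Gauss's law gives $D=4\pi Q/(\omega\rho^{n-1})$, where $\omega$ is the volume of the unit
$(n-1)$-sphere. Write
\[
\cV_0=2\Lambda_0e^{\frac{4\Phi}{(n-1)\alpha}}=\frac{2\Lambda_0b^2}{\rho^2},\qquad
\cV_1=16\pi e^{\frac{4\alpha\Phi}{n-1}}(\cH-p)=16\pi\Big(\frac b\rho\Big)^{2\alpha^2}(\cH-p).
\]
The $tt$ and $rr$ Einstein equations and the dilaton equation are equivalent to
\begin{align}
\frac{\rho''}{\rho}&=-\frac{4\Phi'^2}{(n-1)^2},\label{e1}\\
\frac{(f\rho^{n-2}\rho')'}{\rho^{n-1}}&=\frac{n-2}{\rho^2}-\frac{\cV_0+\cV_1}{n-1},\label{e2}\\
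\frac{2(f\rho^{n-1}\Phi')'}{\rho^{n-1}}&=\frac{\cV_0}{\alpha}+\alpha\cV_1 .\label{e3}
\end{align}
The angular equations follow from the Bianchi identity. The ansatz satisfies (\ref{e1}).
When (\ref{e2}) is substituted in (\ref{e3}), $\cV_1$ cancels, leaving
\[
\Lambda_0=\frac{(n-1)(n-2)\alpha^2}{2b^2(\alpha^2-1)} .
\]
We hold $\Lambda_0$, and hence $b$, fixed.

Now define
\[
S=\frac{\omega\rho^{n-1}}4,\qquad u=\frac{4(1+\alpha^2)b}{n-1}\Big(\frac\rho b\Big)^{1-\alpha^2}.
\]
Then $u\propto S^\theta$ and $D=\pi Q/S$. Using $\rho'=(b/\rho)^{\alpha^2}/(1+\alpha^2)$,
equation (\ref{e2}) becomes
\[
(f\rho^{n-2}\rho')'=4\pi\rho^{n-2}\rho'\,\Big[u(p-h)+\frac Ku\Big],
\]
with $K$ as in (\ref{theta}). At the horizon, this shows that $T=f'(r_+)/4\pi$ is given by
(\ref{eos}). Integrating,
\[
f\rho^{n-2}\rho'=\frac{16\pi}{(n-1)\omega}\big(\mathcal M(S,p)-M\big),\qquad
\mathcal M=\frac{p\,uS}{1+\theta}+\frac{KS}{(1-\theta)u}+\int_S^\infty uh\,dS .
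\]
The integration constant $M$ is the mass, normalized as in \cite{DSD,BY}. The horizon
condition is $M=\mathcal M(S,p)$, and differentiating it gives (\ref{firstlaw}) with the
volume in (\ref{eos}). By (\ref{mono}), if $p>0$ and $T\ge0$, then $\mathcal M$ increases
outside the horizon. So $f>0$ there, and the horizon is the outermost one.

\section{Appendix: Kerr-Newman-AdS Black Holes}

Put $r=\sqrt{S/\pi}$. The mass formula of \cite{CCK} can be written as
\[
Z\equiv M^2=\hat M^2+J^2Y,\qquad \hat M=\frac r2+\frac{Q^2}{2r}+p\hat V,\qquad
\hat V=\frac{4\pi r^3}3,\qquad Y=\frac1{r^2}+\frac{8\pi p}3 .
\]
Subscripts denote partial derivatives in the variables $(S,p)$ at fixed $J$ and $Q$. Thus
$T=M_S$ and $V=M_p$. We need three facts, all for $p>0$.

First, with $\lambda=8p/3$,
\[
2MT=Z_S=\frac{(1+\lambda S)(1+3\lambda S)+2\pi\lambda Q^2}{4\pi}-\frac{\pi(Q^4+4J^2)}{4S^2}
\]
increases with $S$. So the condition $T\ge0$ persists when $S$ increases at fixed $p$.

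Second, $V_S>0$ wherever $T\ge0$. Let $\hat T=\hat M_S$. Then
\[
0\le Z_S\le2\hat M\hat T,\qquad Z_p=2\hat M\hat V+\frac{8\pi J^2}3,\qquad
Z_{pS}=2\hat T\hat V+4r\hat M .
\]
Since $0\le\hat T\le2pr+1/(4\pi r)$, we have $4\pi\hat T/3<2rY$. It follows that
\[
4M^3V_S=2ZZ_{pS}-Z_pZ_S\ge8r\hat M^3+4J^2\hat M\Big(2rY-\frac{4\pi}3\hat T\Big)>0 .
\]

Third, the adiabatic compressibility is nonnegative (compare \cite{Dolan}), because
\[
4M^3V_p=2ZZ_{pp}-Z_p^2=-\frac{16\pi\hat VJ^2Q^2}{3r}-\Big(\frac{8\pi J^2}3\Big)^2\le0 .
\]

Also $V\to\infty$ as $S\to\infty$. By the first two facts, every point to the right of the
ellipse, at one of its pressures, is therefore a unique state with $T\ge0$. This includes the
path used for Result 4. On its isochore, $dS/dp=-V_p/V_S\ge0$, and on its isobar, $dS/dV>0$.
Since $p$ decreases on the first and $V$ on the second, $S$ does not increase along the path.

\end{document}
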